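\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Laz}{{\mathbb L}}
\renewcommand{\P}{{\mathbf P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\MGL}{{\rm MGL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Gr}{{\rm Gr}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Cores}{Cores}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
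\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Unramified cohomology in a product]{Unramified cohomology in a product:\\ a valuative criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a mod $\ell$ cohomology class on a complex variety defined over a number field, nonzero at the generic point. Colliot-Th\'el\`ene (2018) showed that it stays nonzero after multiplication by a class of degree one on an elliptic curve with transcendental $j$-invariant. We determine all the classes that can serve as the second factor, on every variety, in every degree and for every prime $\ell$. They are the classes with a nonzero residue of maximal order at some valuation. In particular, every unramified class of positive degree is a zero divisor for the exterior product. For abelian varieties the condition is toric degeneration, and transcendence of the moduli is not enough.
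\end{abstract}

\maketitle

Throughout, $k$ is an algebraically closed field of characteristic zero, $\ell$ is a prime, and $\mu_\ell$ is identified with $\Z/\ell$. For a field $F\supset k$ we write $H^i(F)=H^i(F,\Z/\ell)$. By the Rost--Voevodsky theorem \cite{V2} this is $K^M_i(F)/\ell$. Since $-1$ is an $\ell$-th power, symbols are alternating. If $F$ and $L$ are extensions of $k$, then $FL$ is the fraction field of $F\otimes_kL$. The map $H^i(F)\to H^i(FL)$ is injective, by specialization to a $k$-point.

\section{Exterior products in all degrees}

A valuation $v$ of a field $L$, of any rank and with value group $\Gamma_v$, defines a map
$$\partial_v:H^j(L)\to\textstyle\bigwedge^j(\Gamma_v/\ell),\qquad \{f_1,\dots,f_j\}\mapsto v(f_1)\wedge\dots\wedge v(f_j).$$
If $v$ is composed of $j$ discrete valuations, this is the $j$-fold iterated residue, up to sign. Let $J^j(L/k)$ be the intersection of the kernels of the $\partial_v$, for all $v$ trivial on $k$.

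\begin{theo}\label{main}
Let $L$ be any field extension of $k$, and let $j\geq1$.

{\rm(a)} For every extension $F/k$ and every $i$, the kernel of the product
$$H^i(F)\otimes H^j(L)\to H^{i+j}(FL)$$
is contained in $H^i(F)\otimes J^j(L/k)$.

{\rm(b)} Let $\beta_1,\dots,\beta_r\in J^j(L/k)$. There exist a smooth projective connected variety $X/k$, an integer $i$, and a class $\alpha\in H^i(X,\Z/\ell)$ with nonzero image in $H^i(k(X))$, such that all the products $\alpha\cup\beta_1,\dots,\alpha\cup\beta_r$ vanish in $H^{i+j}(L(X))$.
\end{theo}

Let $K\supset k$ be algebraically closed, for instance $\overline\Q\subset\C$, and let $Y/K$ be an integral variety. Call $\beta\in H^j(K(Y))$ \emph{$k$-regular} if, for every smooth projective connected $X/k$, every $i$ and every $\alpha\in H^i(X,\Z/\ell)$ nonzero at the generic point, the class $\alpha\cup\beta$ is nonzero in $H^{i+j}(K(X\times Y))$. If such a $\beta$ is unramified over $K$, then $H^{i+j}_{nr}(K(X\times Y),\Z/\ell)\neq0$ for all these pairs $(X,\alpha)$. The theorem, applied to $L=K(Y)$, gives:

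\begin{cor}\label{criterion}
A class $\beta\in H^j(K(Y))$ is $k$-regular if and only if $\partial_v\beta\neq0$ for some valuation $v$ of $K(Y)$ trivial on $k$.\qed
\end{cor}

The theorem of Colliot-Th\'el\`ene \cite[Th\'eor\`eme 1.1]{CT} follows from the ``if'' part for an elliptic curve (Corollary \ref{elliptic}). Part (a) extends the specialization argument of \cite{G} and \cite{CT}. The main point is the converse (b), which is proved in Sections 2 to 4.

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
Let $(N,v)$ be a valued field in which $-1$ is an $\ell$-th power, with residue field $\kappa$. Choose a linear section $\sigma$ of $N^*/N^{*\ell}\to\Gamma_v/\ell$. For a unit $u$, send $u\,\sigma(\gamma)$ to $\{\bar u\}\otimes1+1\otimes\gamma$. This extends to a ring homomorphism to the graded tensor product
\begin{equation}\label{sp}
K^M_*(N)/\ell\to K^M_*(\kappa)/\ell\otimes\textstyle\bigwedge^*(\Gamma_v/\ell).
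\end{equation}
Indeed, if $x$ and $1-x$ are not both units, then either one of them maps to zero, or they have the same image, whose square is zero.

Now let $\sum\alpha_m\otimes\beta_m$ lie in the kernel, with the $\alpha_m$ linearly independent. Let $v$ be a valuation of $L$ trivial on $k$, with residue field $\kappa$. Extend it to $FL$ by $v(\sum e_n\otimes x_n)=\min v(x_n)$, where the $e_n\in F$ are linearly independent over $k$. The extension has value group $\Gamma_v$ and residue field $F\kappa$. The component of bidegree $(i,j)$ of \eqref{sp} gives $\sum\alpha_m\otimes\partial_v\beta_m=0$. The $\alpha_m$ stay independent in $H^i(F\kappa)$, so all the $\partial_v\beta_m$ vanish.
\end{proof}

Here is the plan for (b). We write $\beta$ as the pairing of a cycle $w$, on a smooth projective variety, with a higher cycle carried by a reducible subvariety $V$. The vanishing of the residues allows us to choose $w$ trivial on each component of $V$ (\S\ref{residues}). We then move $w$ so that its intersection with each component splits some nonzero symbol over a larger ground field (\S\ref{moving}). Finally we replace these symbols by a single class $\alpha$ (\S\ref{symbols}).

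\section{Splitting fields of symbols}\label{symbols}

Let $E\supset k$ be a field. An \emph{ideal over $E$} is a collection of graded ideals $\cI(F)\subset H^*(F)$, for $F/E$ finitely generated, which is stable under restriction and corestriction. An $E$-scheme $Z$ defines an ideal $\cI_Z$. By definition, $\cI_Z(F)$ consists of the classes which vanish in every field $\Omega\supset F$ with $Z(\Omega)\neq\emptyset$.

The first lemma is the basic property of the Fermat--Pfister forms of Krashen--Matzri \cite{KM} and Schreieder \cite[\S4]{Sch}.

\begin{lem}\label{FP}
Let $a_1,\dots,a_n\in E^*$, and put $a^I=\prod_{i\in I}a_i$. If the form $\varphi=\sum_{I\subset\{1,\dots,n\}}a^Iy_I^\ell$ has a nontrivial zero in $E$, then $\{a_1,\dots,a_n\}=0$.
\end{lem}

\begin{proof}
Put $\alpha_n=\{a_1,\dots,a_n\}$ and assume $\alpha_n\neq0$. We show by induction that every $y\neq0$ satisfies $\varphi(y)\neq0$ and $\alpha_n\cup\{\varphi(y)\}=0$. This is clear for $n=0$. Write $\varphi(y)=p+a_np'$, where $p$ and $p'$ are values of the previous form. They are not both zero, and $\alpha_{n-1}$ kills the class of each nonzero one. If $pp'=0$ the claim follows. Otherwise put $z=-a_np'/p$. Then $\alpha_n=\alpha_{n-1}\cup\{z\}$, so $z\neq1$, and $\varphi(y)=p(1-z)$. The Steinberg relation concludes.
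\end{proof}

\begin{lem}\label{open}
Let $E_1=k(a_1,\dots,a_s)$ be a rational function field. Let $\Phi=\sum_{i=0}^nc_iX_i^\ell$, where the $c_i$ are distinct squarefree monomials in $a_1,\dots,a_s$. Let $\cZ\subset\P^n\times\A^1$ be a closed subscheme over $E_1$, with generic fibre $Z$ over $E=E_1(t)$. If the fibre of $\cZ$ at some rational point of $\A^1$ is set-theoretically contained in $\{\Phi=0\}$, then $\cI_Z\neq0$.
\end{lem}

\begin{proof}
We may assume that the point is $t=0$. In the homogeneous coordinate ring $B$ of $\cZ$ we then have $\Phi^r=tg$ for some $r\geq1$ and some homogeneous $g$. Put $t=\tau^r$. Let $B'\subset B\otimes_{E_1[t]}E_1(\tau)$ be the $E_1[\tau]$-algebra generated by $h=\Phi/\tau$ and by the monomials of degree $\ell$ in the $X_i$. Give these generators degree one. Since $h^r=g$, they are all nilpotent modulo $(X_0^\ell,\dots,X_n^\ell)$. Hence $B'_{\ell e+1}=\sum_iX_i^\ell B'_{\ell e}$ for $e$ large.

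In characteristic zero, the forms of degree $\ell e$ are spanned by $\ell$-th powers. Choose forms $y_1,\dots,y_m$ of degree $e$ in the generators, with rational coefficients, whose $\ell$-th powers span. We can then write
$$hy_\mu^\ell=\sum_{i,\nu}g_{\mu i\nu}X_i^\ell y_\nu^\ell,\qquad g_{\mu i\nu}\in E_1[\tau].$$
Take new variables $b_1,\dots,b_m$ and multiply the relation $\Phi=\tau h$ by $\sum b_\mu y_\mu^\ell$. This gives
$$\sum_{i,\nu}\Big(c_ib_\nu-\tau\sum_\mu b_\mu g_{\mu i\nu}\Big)(X_iy_\nu)^\ell=0.$$
In $E_1(b)((\tau))$ the coefficient of index $(i,\nu)$ has the form $c_ib_\nu u_{i\nu}^\ell$ with $u_{i\nu}\neq0$. Let $F$ be the subfield generated over $E_1(b,\tau)$ by the $u_{i\nu}$. The symbol $\alpha=\{a_1,\dots,a_s,b_1,\dots,b_m\}$ is nonzero over $E_1(b)((\tau))$, hence over $F$.

At a point of $Z$ with values in a field $\Omega\supset F$, some $X_i$ is nonzero, and therefore so is some $y_\nu$. The $c_ib_\nu$ are distinct squarefree monomials in the $a$'s and $b$'s. By Lemma \ref{FP}, $\alpha$ vanishes over $\Omega$.
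\end{proof}

We shall use the following theorem. If $\sigma\in H^n(F)$ is a nonzero symbol, $n\geq2$, and $X_\sigma$ is a norm variety for it, then the kernel of $H^n(F)\to H^n(F(X_\sigma))$ is generated by $\sigma$. This is due to Orlov, Vishik and Voevodsky \cite{OVV} for $\ell=2$, and to Merkurjev and Suslin \cite[Theorem 2.1]{MS} in general. The idea of killing symbols one at a time also comes from \cite{OVV}.

\begin{lem}\label{proportional}
Let $n\geq2$ and let $\alpha_1,\alpha_2\in H^n(F)$ be nonzero. Over some finitely generated extension of $F$ they are nonzero and proportional.
\end{lem}

\begin{proof}
Both classes are sums of symbols with entries in a finitely generated group $S\subset F^*$. Among the finitely generated extensions over which both are nonzero, choose one where the span of all symbols with entries in $S$ has least dimension. By the theorem just quoted, over this field each of these symbols is a multiple of $\alpha_1$ or of $\alpha_2$.

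Suppose that $\alpha_1$ and $\alpha_2$ are independent there. Then
$$\{x_1,\dots,x_n\}=\lambda_1(x)\alpha_1+\lambda_2(x)\alpha_2$$
for two nonzero multilinear maps $\lambda_1,\lambda_2:S^n\to\F_\ell$ whose product is zero. A group is not the union of two proper subgroups. So we can choose $x_1$, then $x_2$, and so on, keeping both maps nonzero in the remaining variables. At the end $\lambda_1(x)\lambda_2(x)\neq0$, a contradiction.
\end{proof}

\begin{lem}\label{intersection}
A finite intersection of nonzero ideals over $E$ is nonzero.
\end{lem}

\begin{proof}
Let $0\neq\alpha\in\cI(F)$ be homogeneous. Write $F=F_0(\theta)$, with $F_0/E$ purely transcendental and $\theta$ algebraic over $F_0$. The class $\Cores_{F(x)/F_0(x)}(\{x-\theta\}\cup\alpha)$ has residue $\alpha$ at the closed point of $\A^1_{F_0}$ defined by $\theta$. So every nonzero ideal has a nonzero element over a purely transcendental extension of $E$.

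Two nonzero ideals therefore have nonzero elements over a common field. After multiplication by the classes of new variables, these have the same degree $n\geq2$. Apply Lemma \ref{proportional}, and use induction on the number of ideals.
\end{proof}

\section{A moving lemma}\label{moving}

Let $\MGL$ be the algebraic cobordism spectrum \cite{V1} and $\Laz$ the Lazard ring. Write $[\ell](x)=\sum_{n\geq1}u_nx^n$ for the $\ell$-series of the universal formal group law, and let $I=(u_1,u_2,\dots)\subset\Laz$. Note that $u_1=\ell$.

Over $\Laz/I$ the $\ell$-series is zero, so the law is strictly isomorphic to the additive law \cite{La}. Let $\lambda(x)=x+\cdots\in\Laz[[x]]$ be a homogeneous lift of such an isomorphism. For smooth $X$, the map $\cL\mapsto\lambda(c_1(\cL))$ is a homomorphism
\begin{equation}\label{log}
\Pic(X)/\ell\to\MGL^{2*,*}(X)/I,
\end{equation}
compatible with pull-backs. It lifts the first Chern class in $CH^1(X)/\ell$.

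\begin{prop}\label{move}
Let $P/k$ be smooth, projective and connected, and let $V_1,\dots,V_r\subset P$ be smooth closed subvarieties. Let $w\in CH^j(P)$ be the image of a class $\tilde w\in\MGL^{2j,j}(P)$ whose restriction to each $V_q$ lies in $I\cdot\MGL^{2*,*}(V_q)$. There exist a smooth projective connected variety $G/k$, a finitely generated field $E/k$ and a closed subset $Z\subset(P\times G)_E$ such that:

{\rm(a)} some cycle supported on $Z$ pushes forward to $w$ in $CH^j(P_E)$;

{\rm(b)} for each $q$, the scheme $Z_q=Z\cap(V_q\times G)_E$ satisfies $\cI_{Z_q}\neq0$.
\end{prop}

\begin{proof}
\emph{Step 1: removing $I$.} Choose $n$ such that the restrictions of $\tilde w$ lie in the ideals generated by $u_1,\dots,u_n$. Put $\Pi=\P^1\times\P^2\times\dots\times\P^n$. On each $\P^i$ take a diagonal form $\Phi_i$ of degree $\ell$, all the coefficients being independent variables. They generate a field $E_0$. Let $\Pi^\circ\subset\Pi_{E_0}$ be the complement of $\Phi_1\cdots\Phi_n=0$.

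Let $h_i$ be the hyperplane class of $\P^i$ in cobordism. On $\Pi^\circ$ we have $[\ell](h_i)=0$ and $h_i^{i+1}=0$, so $u_ih_i^i\in(u_1,\dots,u_{i-1})$. By induction, $u_1,\dots,u_n$ all kill $\pi=h_1h_2^2\cdots h_n^n$ on $\Pi^\circ$. Thus $\tilde w\times\pi$ vanishes on each $V_q\times\Pi^\circ$. Its image in the Chow group of $P\times\Pi$ is $w\times[{\rm point}]$.

\smallskip
\emph{Step 2: passing to a sphere.} We work over $E_0$. Let $T=\A^1/\G_m$, and let $\iota$ be the canonical class in $\tilde H^{2N,N}(T^N,\Z)$. The spectrum $\MGL$ is a colimit of shifted Thom spaces $\Th(\gamma)$ of tautological bundles on finite Grassmannians $\Gr$, and smooth varieties are compact objects. So $\tilde w\times\pi$ is the pull-back of the Thom class by a stable map $x$ from $(P\times\Pi)_+$ to a shift of some $\Th(\gamma)$. Taking $\Gr$ large, we may assume that $x$ is zero on each $V_q\times\Pi^\circ$.

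The bundle $\gamma$ is a subbundle of a trivial bundle, and the tangent bundle $T_\Gr$ is a quotient of one. So there is a vector bundle $\mathcal E$ on $\Gr$ such that $\mathcal E\oplus T_\Gr\oplus\gamma$ has the class of a trivial bundle in $K_0(\Gr)$. Let $G_1$ be the projective completion of $\mathcal E$. Embed $\Gr$ in the product of $G_1$ and the total space of $\gamma$ by the two zero sections. The normal bundle $\mathcal N$ has the class of $\mathcal E\oplus T_\Gr\oplus\gamma$. Thom spectra depend only on classes in $K_0$ \cite[\S4.1]{R}, so purity gives a stable map
$$\rho:G_{1+}\wedge\Th(\gamma)\to\Th(\mathcal N)\simeq\Gr_+\wedge T^{\operatorname{rk}\mathcal N}\to T^{\operatorname{rk}\mathcal N}.$$
Up to sign, $\rho^*\iota$ is the class of the embedded $\Gr$, and its push-forward along $G_1$ is the Thom class of $\gamma$.

Consider $\rho\circ(1\wedge x)$. After smashing with $T^m$ for $m$ large, it comes from an unstable map which is null on each $G_1\times V_q\times\Pi^\circ$ \cite[\S5]{V1}. Compose with the collapse $(\P^1)^m_+\to T^m$, and put
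$$G=G_1\times(\P^1)^m\times\Pi,\qquad X=P\times G.$$
We obtain a map $X\to T^N$ in the $\A^1$-homotopy category, with $N\geq3$, which is null on the inverse image of each $V_q\times\Pi^\circ$. The pull-back $w'\in CH^N(X_{E_0})$ of $\iota$ pushes forward to $\pm w$.

\smallskip
\emph{Step 3: an algebraic family of maps.} Embed $P\times G_1\times(\P^1)^m$ in a projective space. Take a diagonal form $\Phi_0$ of degree $\ell$ on that space, with new independent coefficients, and adjoin them to $E_0$ to get a field $E_1$. In Segre coordinates, $\Phi=\Phi_0\Phi_1\cdots\Phi_n$ is a form as in Lemma \ref{open}. The variety $X^\circ=X_{E_1}\setminus\{\Phi=0\}$ is smooth and affine, and $X_q^\circ=X^\circ\cap(V_q\times G)$ is a smooth closed subvariety of it.

Let $\Sigma=\SO_{2N+1}/\SO_{2N}$ be the split affine quadric of dimension $2N$. For a smooth affine $E_1$-variety $U$ we use the following facts.
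\begin{enumerate}
\item The quadric $\Sigma$ is $\A^1$-equivalent to $T^N$ \cite{ADF}.
\item Every $\A^1$-homotopy class $U\to\Sigma$ contains a morphism. Two morphisms in the same class are joined by a chain of morphisms $U\times\A^1\to\Sigma$ \cite[\S4.2]{AHW}.
\item The torsor $\SO_{2N+1}\to\Sigma$ is Zariski locally trivial, and every Zariski locally trivial $\SO_{2N}$-torsor on $U\times\A^1$ comes from $U$ \cite[\S\S3.1, 3.3]{AHW}.
\item An element $g(t)\in\SO_{2N+1}(\cO(U)[t])$ with $g(0)=1$ is a product of elements of root subgroups \cite[Theorem 1.3]{St}.
\end{enumerate}
By (3), a homotopy $H:U\times\A^1\to\Sigma$ has the form $H(t)=g(t)H(0)$ with $g(0)=1$. Indeed, identify the pulled-back torsor with the constant extension of its restriction to $t=0$. It then has two equivariant maps to $\SO_{2N+1}$, and $g$ is their quotient.

Choose a proper closed subset $B\subset\Sigma$ outside which $\iota$ vanishes, and a rational point $*\notin B$. Represent the map of Step 2 by a morphism $\phi:X^\circ\to\Sigma$. Its restriction to $X_q^\circ$ is homotopic to the constant $*$. By (2), (3) and (4), a product of root elements $x_\chi(f)$ with $f\in\cO(X_q^\circ)$ carries this restriction to $*$. Lift each $f$ to $\tilde f\in\cO(X^\circ)$, and let $g_q(t)$ be the corresponding product of the $x_\chi(t\tilde f)$. Choose polynomials $p_q$ with $p_q(q)=1$ which vanish at the other points of $\{0,1,\dots,r\}$. Then
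$$\phi_t=g_1(p_1(t))\cdots g_r(p_r(t))\,\phi$$
is a morphism $X^\circ\times\A^1\to\Sigma$. We have $\phi_0=\phi$, and $\phi_q$ is equal to $*$ on $X_q^\circ$.

Let $\cZ\subset X\times\A^1$ be the complement of the inverse image of $\Sigma\setminus B$, and let $Z$ be its generic fibre, over $E=E_1(t)$. By homotopy invariance, $w'$ vanishes on $X_E\setminus Z$. This proves (a). The fibre of $\cZ\cap(V_q\times G\times\A^1)$ at $t=q$ lies in $\{\Phi=0\}$, so Lemma \ref{open} proves (b).
\end{proof}

\section{Classes without residues}\label{residues}

\begin{prop}\label{kill}
Let $Y/k$ be smooth, projective and connected, with function field $L$. Let $D=\bigcup_{a\in A}D_a$ be a simple normal crossings divisor, and let $v_a$ be the valuation along $D_a$. Let $j\geq1$ and
$$\beta=\sum_\nu\{f_{\nu1},\dots,f_{\nu j}\}\in H^j(L),$$
where the $f_{\nu m}$ are units on $Y\setminus D$. Assume that
\begin{equation}\label{hyp}
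\sum_\nu\det\big(v_{a_n}(f_{\nu m})\big)_{1\leq m,n\leq j}\equiv0\pmod\ell
\end{equation}
whenever $D_{a_1}\cap\dots\cap D_{a_j}\neq\emptyset$. Then there are a finitely generated field $F/k$ and a nonzero class $\alpha\in H^i(F)$, for some $i$, such that $\alpha\cup\beta=0$ in $H^{i+j}(FL)$.
\end{prop}

We first turn \eqref{hyp} into an identity between polynomials. Put $S=(\Z/3)^j$. A \emph{cube} is a subset $Q=Q^1\times\dots\times Q^j$ of $S$ in which each $Q^m$ has two elements. Let $R$ be the polynomial ring over $\F_\ell$ in variables $z_{a,s}$, for $a\in A$ and $s\in S$. For $S'\subset S$, let $R_{S'}$ be its quotient by the $z_{a,s}$ with $s\notin S'$. Put
$$y_a=\sum_{s\in S}z_{a,s},\qquad y_{\nu m}=\sum_av_a(f_{\nu m})\,y_a.$$
For a cube $Q$, put
$$\varphi_{\nu m}(Q)=\sum_av_a(f_{\nu m})\sum_{s_m=1}z_{a,s}\quad\text{if }Q^m=\{0,1\},$$
and $\varphi_{\nu m}(Q)=0$ otherwise.

\begin{lem}\label{poly}
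There is a homogeneous polynomial $\psi\in R$ of degree $j$ with the following property. For every cube $Q$, the element $\sum_\nu\prod_m\varphi_{\nu m}(Q)-\psi$ of $R_Q$ lies in the ideal generated by the $y_{\nu m}$ and by the monomials $z_{a_1,s^1}\cdots z_{a_j,s^j}$ with $D_{a_1}\cap\dots\cap D_{a_j}=\emptyset$.
\end{lem}

\begin{proof}
Let $(\cC,\delta)$ be the \v Cech complex with $\cC^p=\prod R_{Q_0\cap\dots\cap Q_p}$, the product being over all tuples of cubes with nonempty intersection. It is a direct sum of subcomplexes indexed by monomials. For a monomial $\mu\neq1$, the summand is the cochain complex of the simplex whose vertices are the cubes containing every $s$ that occurs in $\mu$. Hence:
\begin{quote}
$(*)$ In positive polynomial degree, a cocycle of positive \v Cech degree is the coboundary of a cochain involving the same monomials, and a cocycle of \v Cech degree zero comes from $R$.
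\end{quote}

Let $M$ be the $\F_\ell$-vector space with basis $(e_{\nu m})$, and put $\omega=\sum_\nu e_{\nu1}\wedge\dots\wedge e_{\nu j}$. Let $\iota_a$ be the contraction on $\bigwedge M$ by the linear form $e_{\nu m}\mapsto v_a(f_{\nu m})$. The operator $d=\sum_ay_a\iota_a$ on $\cC\otimes\bigwedge M$ has square zero and commutes with $\delta$, and $de_{\nu m}=y_{\nu m}$. A \emph{staircase} is a sequence of elements $x_p\in\cC^{j-p}\otimes\bigwedge^{j-p}M$, for $0\leq p\leq j$, where $x_p$ has polynomial degree $p$, such that
$$\delta x_0=0,\qquad\delta x_{p+1}=dx_p\quad(0\leq p<j).$$
We construct two staircases with the same $x_0$.

Define $\theta_m\in\cC^1$ as follows. Its value on $(Q_0,Q_1)$ is $1$ if $Q_0^m=\{1,2\}$ and $Q_1^m=\{0,1\}$, it is $-1$ for the opposite order, and it is $0$ in all other cases. Then $\delta\theta_m=0$ and $\delta\varphi_{\nu m}=y_{\nu m}\theta_m$. So $\varphi_{\nu m}+\theta_m\otimes e_{\nu m}$ is a cocycle of degree zero in the tensor product over $R$ of two differential graded algebras: $\cC$ with its cup product, and the Koszul complex of the $y_{\nu m}$. The same is true of
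$$\sum_\nu\prod_{m=1}^j(\varphi_{\nu m}+\theta_m\otimes e_{\nu m}).$$
Up to signs, its components form a staircase with $x_0=\pm\theta_1\cdots\theta_j\otimes\omega$ and $x_j=\sum_\nu\prod_m\varphi_{\nu m}$.

For the second staircase, let $(\epsilon_a)$ be the standard basis of $\F_\ell^A$, and let $(\epsilon_N)_{N\subset A}$ be the associated basis of the exterior algebra. We construct elements $\Xi_p=\sum_{|N|=p}\xi_N\otimes\epsilon_N$, with $\xi_N\in\cC^{j-p}$, such that
$$\Xi_0=\pm\theta_1\cdots\theta_j,\qquad\delta\Xi_{p+1}=\Big(\sum_ay_a\epsilon_a\Big)\wedge\Xi_p,$$
and such that $\xi_N$ involves only monomials of the form $\prod_{a\in N}z_{a,s(a)}$. This is done by induction using $(*)$: for $p<j$ the right-hand side is a cocycle of positive \v Cech degree, and its coefficient of $\epsilon_N$ involves only such monomials. Let $\epsilon_a$ act by $\iota_a$. Then $x'_p=\Xi_p\omega$ is a staircase with $x'_0=x_0$. By \eqref{hyp}, $x'_j$ is a combination of those $\xi_N$ for which $\bigcap_{a\in N}D_a=\emptyset$.

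The difference $x''=x-x'$ is a staircase with $x''_0=0$. Put $\eta_{-1}=\eta_0=0$. If $x''_p=\delta\eta_p+d\eta_{p-1}$, then $x''_{p+1}-d\eta_p$ is a $\delta$-cocycle of polynomial degree $p+1$. By $(*)$ it has the form $\delta\eta_{p+1}$ if $p+1<j$, and it comes from an element $\psi\in R$ if $p+1=j$. Thus $x_j-\psi=x'_j+d\eta_{j-1}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kill}]
\emph{Step 1: the variety $V$.} Let $C\subset\P^2$ be the triangle $t_0t_1t_2=0$. To a pair $\{r,r+1\}\subset\Z/3$ we attach the line $t_{r+2}=0$. The components $C_Q$ of $C^j$ are then indexed by the cubes. For $s\in S$, let $t_s$ be the product over $m$ of the coordinate $t_{s_m}$ of the $m$-th factor of $(\P^2)^j$. The $t_s$ have no common zero, and $t_s$ vanishes on $C_Q$ if $s\notin Q$.

Number the elements of $S$ as $s^1,s^2,\dots$. On $Y\times(\P^2)^j$, consider the ideal of the subscheme $t_{s^1}=\dots=t_{s^n}=0$ of $D_a\times(\P^2)^j$, for $a\in A$ and $0\leq n\leq3^j$. These ideals are monomial for the normal crossings divisor formed by $D$ and the coordinate hyperplanes. They become invertible on a variety $Y'$ obtained by successively blowing up strata that lie over $D$ (apply \cite{Go} to two divisors at a time). Let $B_{a,n}$ be the resulting divisors on $Y'$, and put $D_{a,s^n}=B_{a,n-1}-B_{a,n}$. The $D_{a,s}$ are effective, and $\sum_sD_{a,s}$ is the pull-back of $D_a$.

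Let $V_Q\subset Y'$ be the strict transform of $Y\times C_Q$. It is a stratum, so it is smooth. It does not meet $D_{a,s}$ if $s\notin Q$. The union $V=\bigcup V_Q$ is projective, and the generic fibre of $V\to Y$ is $C^j_L$.

\smallskip
\emph{Step 2: the class $w$.} Fix $\nu$ and $m$, and put $f=f_{\nu m}$. For $r\in\Z/3$, put $\Delta_r=\sum_av_a(f)\sum_{s_m=r}D_{a,s}$, so that $\dv f=\Delta_0+\Delta_1+\Delta_2$. Let $O_r\subset V$ be the open set where the coordinate $t_r$ of the $m$-th factor is nonzero. These three sets cover $V$ and have no common point, and $\Delta_{r+2}$ is zero on $O_r\cap O_{r+1}$.

Define a line bundle $\cL_{\nu m}$ on $V$ by gluing $\cO(\Delta_1)$ on $O_0$, $\cO(-\Delta_0)$ on $O_1$ and $\cO$ on $O_2$. The gluing is multiplication by $f$ on $O_0\cap O_1$, and the identity on the two other overlaps. The restriction of $\cL_{\nu m}$ to $V_Q$ is $\cO(\Delta_1)$ if $Q^m=\{0,1\}$, and it is trivial otherwise.

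Every line bundle on $V$ is a difference of very ample ones. So we can embed $V$ in the product $P$ of $Y'$ with some projective spaces, in such a way that all the $\cL_{\nu m}$ extend to $P$. Lift the polynomial $\psi$ of Lemma \ref{poly} to integer coefficients, and put
$$w=\sum_\nu\prod_mc_1(\cL_{\nu m})-\psi\big(c_1(\cO(D_{a,s}))\big)\in CH^j(P).$$
Define $\tilde w\in\MGL^{2j,j}(P)$ by the same formula, with $\lambda(c_1)$ in place of $c_1$.

Sending $z_{a,s}$ to $\lambda(c_1(\cO(D_{a,s})))$ defines a ring homomorphism from $R_Q$ to $\MGL^{2*,*}(V_Q)/I$. By \eqref{log} it kills $y_{\nu m}$ and sends $\varphi_{\nu m}(Q)$ to $\lambda(c_1(\cL_{\nu m}))$. It also kills the monomials of Lemma \ref{poly}, because the corresponding divisors have empty intersection. That lemma therefore shows that $\tilde w$ vanishes modulo $I$ on each $V_Q$.

\smallskip
\emph{Step 3: recovering $\beta$.} We use motivic cohomology with supports, with coefficients $\Z/\ell$, and its description by higher Chow groups of the support. The functions $t_{r+1}/t_r$ on the three lines of $C$ have total divisor zero, so they define a class $\zeta\in CH^1(C,1)$. The generic fibre $C^j_L$ is a closed subscheme of $V_L\subset P_L$. With $n=\dim P$, the exterior power $\zeta^{\times j}$ is a class
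$$c\in H^{2n-j,n}_{C^j_L}(P_L).$$

The $\cO(D_{a,s})$ are trivial on $C^j_L$. The restriction of $\cL_{\nu m}$ comes from the $m$-th factor, where it has transition function $f_{\nu m}$. Up to a fixed sign, it is the class of the divisor $[f_{\nu m}]-[1]$ on the line $t_2=0$, in the coordinate $t_1/t_0$. The value of $\zeta$ on this divisor is $f_{\nu m}$. Taking products, we see that the push-forward of $w\cdot c$ to $H^{j,j}(L)=H^j(L)$ is $\pm\beta$.

\smallskip
\emph{Step 4: conclusion.} Apply Proposition \ref{move} to $P$, the $V_Q$ and $\tilde w$. We get $G$, $E$, $Z$, and a cycle $w'$ supported on $Z$ which pushes forward to $w$. By Lemma \ref{intersection}, there are a finitely generated field $F/E$ and a nonzero class $\alpha\in H^i(F)$ which lies in all the ideals $\cI_{Z_Q}$.

Over $FL$, the class $w'\cdot{\rm pr}_P^*c$ on $P\times G$ pushes forward to $\pm\beta$, by the projection formula. It is supported on $Z\cap(C^j\times G)$, and its bidegree is $(2n'+j,n'+j)$, where $n'=\dim(P\times G)$. In this bidegree the higher Chow cycles have dimension zero. The group with supports is thus generated by the groups $H^j(FL(z))$ of the closed points $z$ of the support. Hence
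$$\beta=\sum_z\Cores_{FL(z)/FL}(\beta_z)\quad\text{in }H^j(FL),$$
where each $z$ gives a point of some $Z_Q$ with values in $FL(z)$. The class $\alpha$ vanishes over each $FL(z)$, so $\alpha\cup\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
Let $\beta=\sum_\nu\{f_{\nu1},\dots,f_{\nu j}\}$ lie in $J^j(L/k)$. The classes $\alpha\in H^*(F)$ with $\alpha\cup\beta=0$ in $H^*(FL)$ form an ideal over $k$. We first show that it is nonzero.

Define $M$ and $\omega$ as in the proof of Lemma \ref{poly}. A valuation $v$ of $L/k$ induces a linear map $M\to\Gamma_v/\ell$, with kernel $M_v$. The equality $\partial_v\beta=0$ means that $\omega$ vanishes in $\bigwedge^j(M/M_v)$. Each element of a basis of $M_v$ is represented by a monomial in the $f_{\nu m}$ which has the form $ug^\ell$ with $v(u)=0$. The valuations at which these finitely many $u$ are units form a neighbourhood of $v$ in the Zariski--Riemann space of $L/k$. That space is quasi-compact, so finitely many such neighbourhoods cover it. Let $L_0$ be generated over $k$ by the $f_{\nu m}$ and by the corresponding elements $g$. Every valuation of $L_0$ extends to $L$, so $\beta$ comes from $J^j(L_0/k)$.

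Choose a smooth projective model of $L_0$ on which the divisors of the $f_{\nu m}$ lie in a simple normal crossings divisor. If $j$ distinct components meet, they define a valuation $v$ with group $\Z^j$, and $\partial_v\beta$ is the sum in \eqref{hyp}. So Proposition \ref{kill} applies, and the ideal is nonzero.

By Lemma \ref{intersection}, some nonzero $\alpha_1\in H^i(F)$, with $F/k$ finitely generated, kills all of $\beta_1,\dots,\beta_r$. After multiplication by the classes of new variables we may assume $i\geq2$. It remains to replace $\alpha_1$ by a class defined on a projective variety.

Let $p\neq\ell$ be a prime. Let $B$ be the smooth projective curve with equation $y^\ell=x(1+px)/(x+p)$. The divisor of $x$ on $B$ is divisible by $\ell$. Hence $\alpha_2=\{x_1,\dots,x_i\}$ comes from $H^i(B^i,\Z/\ell)$. The right-hand side of the equation is $1$ modulo $p$, so $\overline\Q(B^i)$ embeds in the henselization of $\overline\Q(x_1,\dots,x_i)$ at a $p$-adic Gauss valuation. The map \eqref{sp} sends $\alpha_2$ to the nonzero symbol $\{x_1,\dots,x_i\}$ over $\overline\F_p(x_1,\dots,x_i)$. So $\alpha_2$ is nonzero over $\overline\Q(B^i)$, hence over $k(B^i)$.

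Both $\alpha_1$ and $\alpha_2$ are nonzero over $F(B^i)$. By Lemma \ref{proportional}, they are nonzero and proportional over a finitely generated extension $F'$ of this field. Let $X$ be a smooth projective model of $F'$ with a morphism to $B^i$, and let $\alpha$ be the pull-back of $\alpha_2$.
\end{proof}

\begin{cor}\label{unramified}
Let $Y/k$ be smooth, projective and connected. Let $j\geq1$ and $\beta\in H^j_{nr}(k(Y),\Z/\ell)$. There are a smooth projective connected $X/k$ and a class $\alpha\in H^i(X,\Z/\ell)$, nonzero at the generic point, such that $\alpha\cup\beta$ vanishes at the generic point of $X\times Y$.
\end{cor}

\begin{proof}
On any model, the sum in \eqref{hyp} is an iterated residue of $\beta$ which begins with the residue along $D_{a_1}$. So it vanishes, and the preceding proof applies.
\end{proof}

\section{Abelian varieties, degree 3 and the integral Hodge conjecture}

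Let $K\supset k$ be algebraically closed, and let $A/K$ be an abelian variety. Choose a subfield $K_0$, finitely generated over $k$, over which $A$ and its $3\ell$-torsion points are defined. At each discrete valuation $v$ of $K_0$ trivial on $k$, the reduction of $A$ is semistable \cite[IX, 4.7]{SGA7}. Let $T_v$ be the maximal torus of the special fibre of the N\'eron model. Specialization identifies $T_v[\ell]$ with a subgroup of $A[\ell]$. We identify $H^1(A,\Z/\ell)$ with the dual of $A[\ell]$.

\begin{prop}\label{abelian}
A class $\beta\in H^1(A,\Z/\ell)$ is $k$-regular if and only if it is nonzero on $T_v[\ell]$ for some $v$.
\end{prop}

\begin{proof}
We may assume $\beta\neq0$. It is the class of the isogeny $\pi:A'=A/\ker\beta\to A$ induced by multiplication by $\ell$. The map $T'_v\to T_v$ between maximal tori is an isomorphism if $\beta$ vanishes on $T_v[\ell]$, and has degree $\ell$ otherwise.

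Suppose that $\beta$ vanishes on all the $T_v[\ell]$. Let $w$ be a discrete valuation of $K_0(A)$ trivial on $k$. If $w$ is trivial on $K_0$, it has a centre on $A$, and $\beta$ is unramified at $w$. Otherwise, consider the N\'eron models over the strict henselization at $w$, and let $N$ be its fraction field. By semistability, their tori come from $T'_v$ and $T_v$, where $v$ is the restriction of $w$. The group of components is functorially a quotient of the cocharacter group of the torus \cite[IX, 11.5]{SGA7}. So $\pi$ is surjective on groups of components. It is \'etale and surjective on identity components. Hence $A'(N)\to A(N)$ is surjective, and $\beta$ is again unramified at $w$. Thus $\beta=\{f\}$, where $f$ is locally a unit times an $\ell$-th power on a smooth projective model of $K_0(A)/k$. This shows that $\beta\in J^1(K(A)/k)$.

Suppose that $\beta$ is nonzero on $T_v[\ell]$. Extend $v$ to $K$, with residue field $\kappa$. Over the valuation ring, $\pi$ induces a $\Z/\ell$-torsor between the semi-abelian models, with special fibre $G'\to G$. The local ring at the generic point of $G$ is a valuation ring of $K(A)$ with residue field $\kappa(G)$. We have $\beta=\{f\}$ for a unit $f$ of this ring, and $\{\bar f\}$ is the class of $G'\to G$. This torsor is nontrivial on some one-parameter subgroup $\G_m\to G$. So it does not extend to a smooth compactification of $G$, and $\bar f$ has order prime to $\ell$ along some divisor. The composite of the two valuations shows that $\beta\notin J^1(K(A)/k)$.

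Corollary \ref{criterion} now gives the result.
\end{proof}

\begin{cor}\label{elliptic}
{\rm(a)} Let $E/K$ be an elliptic curve, and let $\beta\in H^1(E,\Z/\ell)$ be nonzero. Then $\beta$ is $k$-regular if and only if $j(E)\notin k$.

{\rm(b)} Let $A/\C$ be an abelian surface whose endomorphism algebra contains a quaternion division algebra over $\Q$; its moduli may be transcendental. There are a smooth projective connected $X/\overline\Q$ and a class $\alpha\in H^i(X,\Z/\ell)$, nonzero at the generic point, such that $\alpha\cup\beta$ vanishes in $H^{i+1}(\C(X\times A))$ for every $\beta\in H^1(A,\Z/\ell)$.
\end{cor}

\begin{proof}
(a) If $j(E)\in k$, take $K_0=k$. Otherwise define $E$ over $k(j)$ and take $K_0=k(j)(E[3\ell])$. Above $j=\infty$ the torus $T_v$ is nontrivial. So the span of the $T_v[\ell]$ is nonzero. It is stable under the Galois group of $K_0/k(j)$, which acts irreducibly on $E[\ell]$. Hence it is all of $E[\ell]$.

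(b) Choose $K_0$ so that the endomorphisms are defined over it. The division algebra acts on the rational character space of $T_v$, which has dimension at most $2$. So every $T_v$ is trivial, and Theorem \ref{main}(b) applies to the elements of $H^1(A,\Z/\ell)$.
\end{proof}

A complex variety and its cohomology classes descend to a countable algebraically closed subfield $k\subset\C$. Thus Corollary \ref{elliptic}(a) contains both parts of \cite[Th\'eor\`eme 1.1]{CT}. The application made there to algebraic cycles extends as follows.

\begin{prop}
Let $k\subset\C$, and let $X/k$ be smooth, projective and connected, with $\Br(X)\neq0$. Let $C/\C$ be a smooth projective connected curve whose Jacobian $A$ has a nontrivial torus $T_v$ for some $v$.

{\rm(a)} The group $H^3_{nr}(\C(X\times C),\Q/\Z)$ is nonzero.

{\rm(b)} If $CH_0(X_\C)$ is supported on a curve, the integral Hodge conjecture fails for cycles of codimension $2$ on $X_\C\times C$.
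\end{prop}

\begin{proof}
For a suitable $\ell$, the Kummer sequence gives a class $\alpha\in H^2(X,\Z/\ell)$ which is nonzero at the generic point. By Proposition \ref{abelian} there is a $k$-regular class $\beta\in H^1(A,\Z/\ell)$. Embed $C$ in $A$. The generic point of $A$ is the trace of a nonconstant point of $C$ with values in a finite extension of $\C(A)$. So $\beta$ is a corestriction of $\beta|_C$. By the projection formula, $\alpha\cup\beta|_C$ is nonzero in $H^3(\C(X\times C))$. By the Merkurjev--Suslin theorem it stays nonzero with coefficients $\Q/\Z$. This proves (a).

In case (b), the group $CH_0(X_\C\times C)$ is supported on a surface. By \cite[Th\'eor\`eme 1.1]{CTV}, the group in (a) is then the quotient of the integral Hodge classes of degree $4$ by the algebraic ones.
\end{proof}

\begin{rema}
For a given pair $(X,\alpha)$ over $\overline\Q$, the elliptic curves for which the conclusion of \cite[Th\'eor\`eme 1.1(a)]{CT} fails can lie in infinitely many isogeny classes. Let $\mathcal A$ be the total space of the universal abelian surface over a compact Shimura curve over $\overline\Q$, with enough level structure to trivialize the $\ell$-torsion. By Corollaries \ref{criterion} and \ref{unramified} and Theorem \ref{main}(b), some $\alpha$ kills all of $H^1(\mathcal A,\Z/\ell)$ at the generic point of $X\times\mathcal A$. These products are then Zariski locally trivial \cite{BlO}. If $E$ is an elliptic subgroup of a fibre, the map $H^1(\mathcal A,\Z/\ell)\to H^1(E,\Z/\ell)$ is onto. So $\alpha\cup H^1(E,\Z/\ell)$ vanishes at the generic point of $X\times E$. Each imaginary quadratic field which splits the quaternion algebra is the field of complex multiplication of such a curve $E$.
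\end{rema}

\begin{rema}
The results of Gabber \cite{G}, Benoist and Ottem \cite{BO}, Colliot-Th\'el\`ene \cite{CT} and Kok \cite{K} all give sufficient conditions for nonvanishing, obtained by degenerating one factor. We know of no earlier general converse. Theorem \ref{main}(b) is similar in spirit to Pfister's local-global principle, with valuations in place of orderings.

Proposition \ref{move} was suggested by a theorem of Vishik \cite{Vi}: after a purely transcendental extension, a cycle which is numerically trivial modulo $\ell$ comes from a variety without points of degree prime to $\ell$. We do not use that theorem. In the proof of the proposition, Step 1 is modelled on a computation of Conner and Floyd in the bordism of elementary abelian groups. The use of elementary orthogonal transformations in Step 3 follows an idea of Fasel \cite{F}.
\end{rema}

\begin{rema}
The criterion concerns second factors which work for all $(X,\alpha)$ at once. It does not decide whether each given pair $(X,\alpha)$ over $\overline\Q$ admits a suitable elliptic curve over $\overline\Q$, depending on the pair. For Enriques surfaces over $\Q$ such curves exist \cite[\S2]{BO}. Theorem \ref{main}(b) shows that no finite list of unramified classes of positive degree over $\overline\Q$ can serve for all pairs.
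\end{rema}

\end{document}
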